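\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\am}{A_{\mathrm M}}
\newcommand{\aphi}{A_\Phi}

\begin{document}

\title{Time lag between crystallization and phase coherence in a dipolar supersolid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dipolar gas that is cooled into a supersolid becomes density modulated before it becomes globally phase coherent.
The delay has been seen in experiment and in simulations, but its origin and generality have remained open.
Here, we derive it from the stochastic Gross--Pitaevskii equation on a grid of weakly coupled cells, in which the droplet crystal forms spontaneously.
For weak damping and tunneling we prove that coherence follows modulation after a time $\Gamma^{-1}[\ln(u/\hbar\omega_J)+O(1)]$, where $\Gamma$ is the slowest relaxation rate of the droplet populations, $u$ the interaction energy per atom, and $\omega_J$ the Josephson frequency.
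The law holds in any dimension and for any initial phases, and its leading term does not depend on temperature.
For a Josephson chain of any length, we further obtain an explicit lower bound on the delay that no choice of damping can evade.
\end{abstract}

\maketitle

In a dipolar supersolid, a self-organized array of droplets shares one macroscopic phase~\cite{Tanzi,Boettcher,Chomaz}.
Such an array can be made from a condensate by changing the interactions, or from a thermal gas by evaporation.
On the second route there is no earlier coherence to build on, and the gas has to establish both kinds of order by itself.

Sohmen \emph{et al.}~\cite{Sohmen} found that it does so in two steps.
The modulation appears first, and global coherence follows about 40\,ms later.
They named three possible causes: independent condensation of different regions (the Kibble--Zurek mechanism), excitation of droplet modes during evaporation, and thermal occupation of collective modes.
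Their data could not separate these.
Bland \emph{et al.}~\cite{Bland} asked whether the ordering is general, and found a delay of about 50\,ms in stochastic Gross--Pitaevskii simulations of a two-dimensional array.

Equilibrium theory has since explained why heating can strengthen the modulation~\cite{Heating,Bombin}.
It does not settle the ordering: path-integral calculations for a tube even find a regime in which superfluidity survives to higher temperature than the crystal~\cite{PIMC}.
Kibble--Zurek scaling has been obtained for interaction ramps that start from a superfluid~\cite{Kirkby}, and Josephson-array models have been applied to crystals that already exist~\cite{Ilzhoefer,Biagioni,Donelli}.
For a single damped junction, it is well known that an imbalance makes the phase run until dissipation traps it~\cite{Stewart,Zapata,Pigneur}.
To our knowledge, however, there is no derivation of the two-step formation from a thermal gas, and no law for the delay.

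In this work, we provide both in the regime of weakly linked droplets.
We show that atoms drawn from the thermal cloud wind the phase of a droplet, so that two droplets cannot lock while the ratio of their populations is still changing appreciably.
The ratio must settle far more precisely for locking than for a visible crystal, and this costs a time
\begin{equation}
\Delta t=\frac1\Gamma\left[\ln\frac{u}{\hbar\omega_J}+O(1)\right].
\label{eq:lag}
\end{equation}
We prove that global coherence is absent before this time and has its equilibrium value after it.
We then give a bound with explicit constants, and treat slow ramps.
All proofs are in the Supplemental Material below.

We use the simple-growth stochastic Gross--Pitaevskii equation~\cite{Blakie}, as in Ref.~\cite{Bland}, but with one mode $\psi_j$ in each of $L$ cells:
\[
\hbar\,\dd\psi_j=-(\ii+\gamma)\frac{\partial F}{\partial\psi_j^*}\dd t+\sqrt{2\gamma\hbar k_BT}\,\dd W_j .
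\]
Here $\gamma$ is the coupling to the thermal cloud, and the $W_j$ are independent complex Wiener processes with $\langle|\dd W_j|^2\rangle=\dd t$.
With a typical atom number $\mathcal N$, we write $\psi_j=\sqrt{\mathcal N}a_j$, $a_j=r_je^{\ii\theta_j}$, $n_j=r_j^2$, and $F=\mathcal Nu\,(f+\eps^2V)$, where $\eps=2\gamma$ and
\begin{align*}
f&=-\sum_jg_jn_j+\frac12\sum_{j,k}U_{jk}n_jn_k+\frac{2q}5\sum_jn_j^{5/2},\\
V&=-\sum_{j<k}J_{jk}r_jr_k\cos(\theta_j-\theta_k).
\end{align*}
The gain $g_j$ is the chemical potential of the cloud minus the single-particle energy of cell $j$.
The symmetric matrix $U$ contains the contact and dipolar interactions, and $q$ describes quantum fluctuations.
We require $q>0$, or else $q=0$ and all $U_{jk}>0$.
The tunneling amplitudes $J_{jk}=J_{kj}\ge0$ may have any range, so the geometry is arbitrary.

Setting $k_BT=\eps^2\mathcal Nu\vartheta$ and $\tau=\eps ut/\hbar$, and rescaling $W_j$, gives
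\begin{multline}
\dd a_j=-\Big(\frac\ii\eps+\frac12\Big)\Big(f_ja_j-\frac{\eps^2}2\sum_{k\ne j}J_{jk}a_k\Big)\dd\tau\\
+\eps\sqrt\vartheta\,\dd W_j ,
\label{eq:sgpe}
\end{multline}
with $f_j=\partial f/\partial n_j$.
We study $\eps\to0$ at fixed $L$, $U$, $q$, $J$ and $\vartheta>0$.
In this limit the ratio of Josephson frequency to damping rate stays fixed and arbitrary, as does the ratio of Josephson energy to temperature.
The growth rate measured in Ref.~\cite{Sohmen} is reproduced by $\gamma=7.5\times10^{-3}$~\cite{Bland}, that is, $\eps=0.015$.

Without tunneling and noise, Eq.~\eqref{eq:sgpe} reduces to
\begin{equation}
\dot{\bar r}_j=-\frac12\bar r_jf_j=-\frac14\frac{\partial f}{\partial r_j},\qquad
\dot{\bar\theta}_j=-\frac{f_j}\eps .
\label{eq:rate}
\end{equation}
The cells compete for atoms, and the amplitudes descend the gradient of $f$.
We call a nondegenerate local minimum $r^*$ of $f(r)$ a \emph{pattern}, its occupied cells \emph{droplets}, and a pair of droplets with $J_{jk}>0$ a \emph{link}.
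Near a pattern, the population of an empty cell $e$ decays at the rate $f_e(r^*)>0$.
The droplets relax with the positive definite matrix
\[
A_{jk}=r_j^*\,\frac{\partial^2f}{\partial n_j\partial n_k}\,r_k^*,
\]
whose lowest eigenvalue we denote by $\lambda$.

Eliminating $f_j$ from Eq.~\eqref{eq:rate} gives the winding rate of a relative phase,
\begin{equation}
\Omega_{jk}\equiv\dot{\bar\theta}_k-\dot{\bar\theta}_j
=\frac1\eps\,\frac{\dd}{\dd\tau}\ln\frac{\bar n_k}{\bar n_j}.
\label{eq:wind}
\end{equation}
Neither the interactions nor the trap appear in this relation, which is the analog of amplitude--phase coupling in lasers~\cite{Henry}.
For $\eps=0.015$, a ten percent change in a population ratio winds the phase by a full turn.

Our first result shows that $\Omega_{jk}$ decides the coherence of the full stochastic system.
Take any bounded initial data and bounded gains $g_j(\tau)$, both allowed to depend on $\eps$, and let $\bar r$ solve Eq.~\eqref{eq:rate} with $\bar r_j(0)=|a_j(0)|$.
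We observe the gas at a time $\tau_\eps\to\infty$ with $\eps^2\tau_\eps\to0$.
Limits at $\tau_\eps+s$ are understood to be uniform on bounded intervals of $s\le0$.
We say that the gas has \emph{settled} on $r^*$ if $(\bar r,g)(\tau_\eps+s)\to(r^*,g^*)$, and if the Hessian of $f(r)$ along $\bar r$ exceeds a positive constant from some fixed time up to $\tau_\eps$.
A pair of droplets is \emph{at rest} if $\Omega_{jk}(\tau_\eps+s)\to0$.
It is \emph{running} if $|\Omega_{jk}(\tau_\eps)|\to\infty$ and $\Omega_{jk}(\tau_\eps+s)/\Omega_{jk}(\tau_\eps)\to e^{-\nu s}$ for some $\nu\ge0$.

\textbf{Theorem 1.}
\emph{Suppose that the gas has settled on $r^*$.}

\emph{(i) Divide the droplets into two groups. If all links between the groups are running, every limiting distribution of the phases at $\tau_\eps$ is invariant under a common rotation of one group. In particular, $\langle e^{\ii(\theta_k-\theta_j)}\rangle\to0$ for $j,k$ in different groups.}

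\emph{(ii) If all links are at rest, the distribution of the droplet phases converges to the equilibrium distribution $\pi\propto\exp[-V(r^*,\theta)/\vartheta]$.}

For an open chain, $\pi$ gives neighbors the familiar coherence $I_1(K)/I_0(K)$, with $K=J_{jk}r_j^*r_k^*/\vartheta$ and modified Bessel functions $I_{0,1}$.
This is close to one at low temperature, while part (i) holds however small $\vartheta>0$ is.

We now apply the criterion to the birth of the supersolid at constant gains, which models a fast ramp followed by a hold.

\textbf{Theorem 2.}
\emph{Let $r^*$ be a pattern with at least two droplets.}

\emph{(a) For each pair of droplets there are a rate $\nu_{jk}>0$ and an integer $p_{jk}\ge0$, determined by $f$ and $r^*$ alone, with the following property. Put}
\[
s_{jk}=\nu_{jk}^{-1}\big[\ln(1/\eps)+p_{jk}\ln\ln(1/\eps)\big].
\]
\emph{Start from almost any amplitudes in the basin of attraction of $r^*$, with arbitrary phases, and wait a time $s\to\infty$ with $\eps^2s\to0$. If $s-s_{jk}\to-\infty$, then $\langle e^{\ii(\theta_k-\theta_j)}\rangle\to0$. If $s-\max s_{jk}\to+\infty$, the phase distribution converges to $\pi$.}

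\emph{(b) If $U_{jk}>0$ for $j\ne k$, and $\lambda<f_e(r^*)$ for all empty cells, then $\max s_{jk}=\lambda^{-1}\ln(1/\eps)$ for small $\eps$.}

\emph{(c) Let all gains equal $g>0$, and let all critical points of $f(r)$ be nondegenerate. Start from thermal noise, $a(0)=\eps\alpha$ with a fixed random vector $\alpha$. With probability tending to one, the amplitudes at $\tau_0=(2/g)\ln(1/\eps)$ lie in the basin of a pattern, and they grow from near zero to near this pattern at times $\tau_0+O(1)$. Conditional on any pattern $r^*$ selected with positive limiting probability, (a) and (b) hold with $s=\tau-\tau_0$.}

If the system is translation invariant and its uniform state is unstable, every pattern is modulated.
Part (c) then describes the whole sequence from a thermal gas, through a spontaneously formed incoherent crystal, to a supersolid, provided the links connect the droplets.
The conditions in (b) say that different cells repel, as dipoles side by side do, and that the gaps drain faster than the droplets equalize.
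Since $\hbar\omega_J$ is of order $\eps u$, part (b) is Eq.~\eqref{eq:lag} with $\Gamma=2\gamma u\lambda/\hbar$.
Abrupt equilibration after a logarithmic time is known for weakly perturbed systems with an isolated stable point~\cite{Cutoff}.
Here the attractor is instead a torus of phases, on which tunneling, damping and noise all act at the same order.

Within this model, Theorem~2 separates the three causes proposed in Ref.~\cite{Sohmen}.
Independent initial phases are not needed, since droplets that start in phase lose their coherence and regain it at the same time~\eqref{eq:lag}.
Temperature fixes the final coherence but does not enter the leading term.
The delay is set by the population imbalance that growth leaves behind.

Dipolar repulsion lengthens the delay.
Under the conditions of (b), $\lambda$ is strictly smaller than every $A_{jj}$, the rate of one droplet when the others are held fixed.
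As an example, take a ring with $L\ge8$ divisible by four, $q=0$, unit contact repulsion, dipolar repulsion $\eta/|j-k|^3$ summed over periodic images, and tunneling over up to two cells.
For $32/27<x<16/3$, where $x=\eta\zeta(3)$, the uniform state is unstable and the crystal with every second cell occupied satisfies (b), with
\begin{equation}
\lambda=g\,\frac{16-3x}{16+4x}.
\label{eq:ring}
\end{equation}
For all but finitely many $\eta$, part (c) applies and selects this crystal with positive probability.
Its phases are asymptotically independent and uniform throughout the delay.
For the interference phasor $P=\sum_ja_j^*a_{j+2}$, the modulation signal $\am=\langle|P|\rangle$ is then finite while the coherence signal $\aphi=|\langle P\rangle|$ vanishes.
This is the signature reported in Ref.~\cite{Sohmen}.

For a rough estimate, we take $\eps=0.015$ and $g=1$, and identify $u$ with the final chemical potential $h\times2.1$\,kHz of Ref.~\cite{Bland}.
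The leading term is then $\Delta t\approx21\,\mathrm{ms}/\lambda$.
This has the observed order of magnitude, but the logarithm is only about four, so the $O(1)$ term may matter.

It is therefore useful to have a bound with explicit constants.
Near a pattern, the proof of Theorem~1 reduces Eq.~\eqref{eq:sgpe} to a damped, noisy Josephson array, Eq.~\eqref{eq:lang} below.
Consider this array for an open chain of $M\ge2$ identical droplets with a single relaxation rate $\Gamma$ (that is, $A=\lambda\openone$), and let $\omega_J$ be the plasma frequency of one isolated link.
Start from independent uniform phases and independent Gaussian population deviations, so that neighboring chemical potentials differ by an rms amount $\delta\mu_0$, no less than its thermal value $\delta\mu_T$.

\textbf{Theorem 3.}
\emph{For every $M$, $\Gamma$ and $t$, the chain average $\mathcal C$ of $\langle\cos(\theta_{j+1}-\theta_j)\rangle$ obeys}
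\begin{equation}
0\le\mathcal C(t)\le\frac{(\hbar\omega_J)^2}{\delta\mu_T^2+(\delta\mu_0^2-\delta\mu_T^2)e^{-2\Gamma t}},
\label{eq:entropy}
\end{equation}
\emph{and also $\mathcal C(t)\le2\omega_J^2t/\Gamma$.}

If $\ell=\ln[\delta\mu_0/(\sqrt2\hbar\omega_J)]$ is positive, reaching $\mathcal C=1/2$ thus takes a time
\begin{equation}
t\ge\max\Big\{\frac\ell\Gamma,\frac{\Gamma}{4\omega_J^2}\Big\}\ge\frac{\sqrt\ell}{2\omega_J}.
\label{eq:floor}
\end{equation}
Weak damping leaves the phases running, whereas strong damping removes the imbalance through which tunneling acts on them.
No coupling to the thermal cloud eliminates the delay.

Theorem~1 also covers slow ramps, whether they feed the crystal or deplete it.
Let the gains depend smoothly on $\kappa\tau\in[0,1]$, with $\eps^2\ll\kappa\ll1$, and let the gas start on a smooth branch of patterns with a fixed set of droplets.
After an initial transient,
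\begin{equation}
\Omega_{jk}=\frac\kappa\eps\left[\frac{\dd\ln(n_k^*/n_j^*)}{\dd(\kappa\tau)}+o(1)\right].
\label{eq:ramp}
\end{equation}
The populations follow adiabatically for all $\kappa\ll1$, and the phases do so for $\kappa\ll\eps$.
For $\eps\ll\kappa\ll1$, however, the crystal is incoherent at any stage at which the ramp changes the population ratios across its links.
Coherence then requires a ramp slower by a factor of order $1/\gamma$ than adiabaticity of the atom number would suggest.
This is consistent with two further observations of Ref.~\cite{Sohmen}: the delay occurs for a nearly adiabatic ramp, and coherence is retained during the much slower death of the supersolid.

Finally, the winding mechanism does not depend on the division into cells.
In the noise-free continuum equation, with any trap and any density-dependent interaction, the quantity $\varrho=ne^{-2\gamma\theta}$ obeys
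\begin{equation}
\frac{\partial_t\varrho}{1+\gamma^2}+\nabla\cdot(\varrho\mathbf v)=-\frac{2\gamma m}\hbar\varrho v^2,
\label{eq:cont}
\end{equation}
where $\mathbf v=\hbar\nabla\theta/m$.
Suppose that on a domain containing two fixed regions the phase is smooth, single valued, and spread over at most $\Phi$ at each instant.
Then over any time interval
\begin{multline}
\Big|\Delta\ln\frac{N_2}{N_1}\Big|\le4\gamma\Phi\\
+(1+\gamma^2)e^{2\gamma\Phi}\sum_{i=1,2}\int\frac{\mathcal I_i+4\gamma E_i/\hbar}{N_i}\,\dd t .
\label{eq:contbound}
\end{multline}
Here $N_i$ is the atom number of region $i$, $E_i=\int nmv^2/2$ its flow energy, and $\mathcal I_i$ the unsigned atom current through its boundary.
At weak damping, a coherent cloud can thus change its shape only through flow, however uneven the gain.

Equation~\eqref{eq:contbound} is a necessary condition only.
We have proved the two-sided law~\eqref{eq:lag} for a fixed number of weakly coupled cells, where droplets cannot slide or deform.
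We have not included three-body loss or addressed the thermal enhancement of the modulation.
Extending the law to mobile droplets and strong links is the main theoretical task that remains.
It would also show whether the weak dependence on $\gamma$ found in Ref.~\cite{Bland} reflects the crossover between the two terms in Eq.~\eqref{eq:floor}.
Experimentally, $\Gamma$ can be measured from in-situ images.
Imprinting an imbalance on a weakly linked, coherent array would then test the mechanism: each doubling of an imbalance large enough to unlock the phases should postpone their relocking by $\Gamma^{-1}\ln2$.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

Throughout, $C$ and $c$ are positive constants independent of $\eps$.

\subsection*{Amplitudes follow the rate equation}

Our assumptions give $\sum_jn_jf_j>0$ for large $n$.
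Hence $\bar r$ is bounded, and solutions of Eq.~\eqref{eq:sgpe} do not explode.
By Girsanov's theorem the $a_j$ are locally equivalent in law to planar Brownian motions, so they do not vanish at positive times.
With $\theta_{jk}=\theta_j-\theta_k$, It\^o's formula gives
\begin{align}
\dd r_j&=\Big(-\frac{r_jf_j}2+\eps h_j+\frac{\eps^2\vartheta}{4r_j}\Big)\dd\tau+\eps\sqrt{\frac\vartheta2}\,\dd B_j,\label{eq:r}\\
\dd\theta_j&=\Big(-\frac{f_j}\eps+\frac{\eps\tilde h_j}{r_j}\Big)\dd\tau+\frac\eps{r_j}\sqrt{\frac\vartheta2}\,\dd B_j',\label{eq:th}
\end{align}
where $B_j,B_j'$ are independent real Brownian motions and
\begin{align*}
h_j&=\tfrac12\textstyle\sum_{k\ne j}J_{jk}r_k\big(\sin\theta_{jk}+\tfrac\eps2\cos\theta_{jk}\big),\\
\tilde h_j&=\tfrac12\textstyle\sum_{k\ne j}J_{jk}r_k\big(\cos\theta_{jk}-\tfrac\eps2\sin\theta_{jk}\big).
\end{align*}

Let $y=r-\bar r$, and let $\sigma$ be the first time at which $|y|$ reaches a small fixed $\delta$.
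Since $y_j\le r_j$, the singular drift contributes at most $L\eps^2\vartheta/2$ to the drift of $|y|^2$.
The term $2\eps y\cdot h$ is at most a small multiple of $|y|^2$ plus $C\eps^2$.
Thus, up to time $\sigma$,
\begin{equation}
\dd|y|^2\le\big[\Lambda(\tau)|y|^2+C\eps^2\big]\dd\tau+\dd(\text{martingale}).
\label{eq:track}
\end{equation}
We can always take $\Lambda=C$, which gives $y\to0$ in probability on bounded time intervals.
If the gas has settled, $f$ is uniformly convex within distance $\delta$ of $\bar r$ after a fixed time, and from then on we can take $\Lambda=-c$.
Taking expectations of the stopped process, without and with the integrating factor $e^{-\int\Lambda}$, yields for $\tau\le\tau_\eps$
\begin{equation}
\Pr(\sigma\le\tau)\le C\eps^2(1+\tau),\quad
\big\langle|y(\tau)|^2\mathbf 1_{\sigma>\tau}\big\rangle\le C\eps^2 .
\label{eq:tight}
\end{equation}
On a window $[\tau_\eps-S,\tau_\eps]$ of fixed length, the stopped process $|y|^2+C\eps^2(\tau_\eps-\tau)$ is a nonnegative supermartingale.
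By the maximal inequality, $z=y/\eps$ is uniformly bounded in probability on the window.

\subsection*{Loss of memory}

Consider the following system on the droplets:
\begin{equation}
\begin{split}
\dd z&=[-Az+H(\phi,s)]\,\dd s+\sqrt{\vartheta/2}\,\dd B,\\
\dd\phi_j&=-(2/r_j^*)(Az)_j\,\dd s .
\end{split}
\label{eq:lang}
\end{equation}
The force $H$ is bounded, measurable in $s$, and periodic and Lipschitz in $\phi$.
The damped Josephson array is the case
\[
H_j=H_j^*(\phi)\equiv\frac1{2r_j^*}\frac{\partial V(r^*,\phi)}{\partial\phi_j}.
\]
It has the invariant density $\propto\exp\{-[2z\cdot Az+V(r^*,\phi)]/\vartheta\}$.
Indeed, friction and noise preserve the Gaussian factor, and the remaining flow conserves both volume and $2z\cdot Az+V$.

\textbf{Lemma.}
\emph{Two solutions of Eq.~\eqref{eq:lang} with initial $\langle|z|^2\rangle\le C_0$ have, after a time $S$, distributions within $C(1+C_0)e^{-cS}$ in total variation. The constants depend on $H$ only through $\sup|H|$.}

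\emph{Proof.}
We follow the proof of Harris' theorem in Ref.~\cite{Hairer}.
By It\^o's formula, one unit of time takes $|z|^2$ to at most $e^{-\lambda}|z|^2+C_1$ on average.
Put $b=4C_1/(1-e^{-\lambda})$, and let $\mu$ be the uniform probability measure on $\{|z|\le1\}\times\{\text{phases}\}$.

For $H=0$, the unit-time transition probability $P_0$ is a Gaussian wrapped on the torus.
The Gaussian is nondegenerate, because the noise acts on all of $z$ and $\dot\phi$ is an invertible linear function of $z$.
Thus $P_0\ge c\mu$ for all starting points with $|z|^2\le b$.
For general $H$, the Girsanov density $Z$ obeys $\langle Z^{-1}\rangle_0\le\exp(2\sup|H|^2/\vartheta)$.
The Cauchy--Schwarz inequality then gives
\[
P_H(E)\ge P_0(E)^2/\langle Z^{-1}\rangle_0\ge c\mu(E)^2
\]
for every event $E$.
Either $E$ or its complement has $\mu\ge1/2$.
Hence the transition probabilities from two such points differ by at most $1-c_1$ in total variation, for some $c_1>0$.

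Give distinct points the distance $2+\beta w$, where $w=|z|^2+|z'|^2$ and $\beta=c_1/(2C_1)$, and couple the two copies maximally.
If $w\le b$, their mean distance after one step is at most $2-c_1+\beta e^{-\lambda}w$.
If $w>b$, it is at most $2+\beta(1+e^{-\lambda})w/2$.
In both cases it has shrunk by a fixed factor less than one.
Iteration proves the lemma. $\square$

\subsection*{Proof of Theorem 1}

Fix $S$ and write $\tau=\tau_\eps+s$ with $s\in[-S,0]$.
Normalize $\bar\theta(\tau_\eps)=0$ and put $\phi=\theta-\bar\theta$, so that $\phi=\theta$ at the observation time.
Subtract Eq.~\eqref{eq:rate} from Eqs.~\eqref{eq:r} and \eqref{eq:th}, and expand in $y=\eps z$.
On the window, $z$ is bounded in probability and $\bar r\to r^*$.
An empty cell $e$ affects the droplets only through $(n_e-\bar n_e)/\eps=(r_e+\bar r_e)z_e$ and through tunneling terms proportional to $r_e$.
Both tend to zero.
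The droplet variables $(z,\phi)$ therefore satisfy the integrated form of Eq.~\eqref{eq:lang} with $H=H^*(\phi+\bar\theta)$, up to errors that vanish uniformly in probability.

(i) For a running link let $\Theta=\bar\theta_k-\bar\theta_j$.
By definition, $1=\dot\Theta e^{\nu s}/\Omega_{jk}(\tau_\eps)+o(1)$.
Inserting this and integrating by parts shows that $\int e^{\ii\Theta}\dd s\to0$ on every subinterval.
Up to $o(1)$, $\phi$ is Lipschitz with a constant bounded in probability.
Approximating it by step functions gives
\[
\sup_{s\in[-S,0]}\Big|\int_{-S}^s\sin(\Theta+\phi_k-\phi_j)\,\dd s'\Big|\to0
\]
in probability.
By Gronwall's inequality, $(z,\phi)$ is within $o(1)$ of the solution of Eq.~\eqref{eq:lang} with the same initial value and noise, but with all links between the groups deleted.

This comparison dynamics commutes with rotations of one group.
Rotating its final distribution is thus the same as rotating its initial one.
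We may condition on $\sigma>\tau_\eps-S$, whose probability tends to one, and Eq.~\eqref{eq:tight} then bounds the initial $\langle|z|^2\rangle$ independently of $S$.
By the Lemma, the rotation changes the final distribution by at most $Ce^{-cS}$.
Let $\eps\to0$ and then $S\to\infty$.

(ii) Now $\bar\theta_k-\bar\theta_j\to0$ on the window for every link.
By Gronwall's inequality, $(z,\phi)$ is within $o(1)$ of a solution with $H=H^*(\phi)$.
By the Lemma, its final distribution is within $Ce^{-cS}$ of the invariant one, whose phase marginal is $\pi$.
The same two limits finish the proof. $\square$

\subsection*{Proof of Theorem 2}

(a) We use the Poincar\'e--Dulac theorem~\cite{Arnold}.
Near a fixed point whose eigenvalues $\upsilon_i$ are real and of one sign, an analytic vector field is analytically conjugate to a polynomial one.
Its $i$th component contains only resonant monomials $\prod_l\xi_l^{m_l}$, with $\sum_lm_l\upsilon_l=\upsilon_i$.

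The amplitude equation~\eqref{eq:rate} is polynomial, and its linearization at $r^*$ is symmetric and negative definite.
In the normal form, the equations for $e^{-\upsilon_is}\xi_i$ are triangular, so $\xi_i(s)$ is $e^{\upsilon_is}$ times a polynomial in $s$ and $\xi(0)$.
Taylor expansion gives an asymptotic series
\[
\eps\Omega_{jk}=f_j-f_k\sim\sum_\nu e^{-\nu s}Q_\nu(s,\xi(0))
\]
over a discrete set of $\nu>0$, with polynomials $Q_\nu$.
These do not all vanish, because $f_j-f_k$ has nonzero gradient at $r^*$ when $A$ is invertible.
Let $\nu_{jk}$ be the least $\nu$ with $Q_\nu\not\equiv0$, and $p_{jk}$ the degree of that polynomial in $s$.
Its leading coefficient vanishes only on a null set.
Transporting this statement by the flow, we find on the whole basin
\begin{equation}
\Omega_{jk}(s)=\eps^{-1}\big[b_{jk}+o(1)\big]s^{p_{jk}}e^{-\nu_{jk}s},
\label{eq:asym}
\end{equation}
locally uniformly in the initial amplitudes.
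The coefficient $b_{jk}$ is continuous in them and nonzero almost everywhere.

Take initial amplitudes converging to a point of the basin where all $b_{jk}\ne0$.
The gas settles on $r^*$.
By Eq.~\eqref{eq:asym}, all pairs are at rest if $s-\max s_{jk}\to\infty$, and Theorem~1(ii) applies.
If instead $s-s_{jk}\to-\infty$, the pair $j,k$ is running.
Any sequence $\eps\to0$ has a subsequence along which each pair is either running or has bounded $\Omega$.
Boundedness is an equivalence relation, since $\Omega_{jl}=\Omega_{jk}+\Omega_{kl}$.
Apply Theorem~1(i) to the class of $j$ and its complement.

(b) The deviation $d=\bar r-r^*$ on the droplets obeys
\[
\dot d=-Ad+O\Big(|d|^2+\sum_e\bar n_e\Big),
\]
and $\bar n_e$ decays at the rate $f_e(r^*)>\lambda$.
By variation of constants, $e^{\lambda s}d$ converges to a vector $d^\infty$ in the lowest eigenspace of $A$.
Near $r^*$, this vector is the projection of $d(0)$ on that eigenspace, up to second-order terms.
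Moreover, $e^{\lambda s}f_j\to2\lambda d^\infty_j/r_j^*$.
Hence no $\Omega_{jk}$ decays more slowly than $e^{-\lambda s}$.
We have $(\nu_{jk},p_{jk})=(\lambda,0)$ whenever some lowest eigenvector has $d_j/r_j^*\ne d_k/r_k^*$.

The off-diagonal entries of $A$ are positive.
By the Perron--Frobenius theorem, its highest eigenvalue is simple and has a positive eigenvector.
A lowest eigenvector is orthogonal to this one and so changes sign, which provides such a pair.
Also $\lambda<A_{jj}$, because equality would make the $j$th coordinate vector an eigenvector.

(c) The argument follows the standard treatment of escape from an unstable point~\cite{Bakhtin}.
Put $Y=e^{-g\tau/2}r/\eps$.
While $|r|\le1$, Eq.~\eqref{eq:r} gives
\begin{multline*}
\dd Y_j=\frac{\vartheta e^{-g\tau}}{4Y_j}\dd\tau+e^{-g\tau/2}\sqrt{\frac\vartheta2}\,\dd B_j\\
+O\big(\eps^2e^{g\tau}|Y|^3+\eps|Y|\big)\dd\tau .
\end{multline*}
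Let $Y^0$ solve this equation without the last term.
Its components are moduli of planar Brownian motions run for a finite total time.
They converge to $X_j$, distributed as $|\alpha_j+G_j|$ with independent complex Gaussians $G_j$ of variance $\vartheta/g$.
In particular, $X$ has a positive density on the open orthant.
The singular drift decreases with $Y_j$, so it cannot increase $|Y-Y^0|$.
On the event $\sup|Y^0|\le C_2$, integration gives for large $S$ and small $\eps$
\[
\sup_{\tau\le\tau_0-S}|Y-Y^0|\le C(C_2)\,\big(e^{-gS}+\eps\tau_0\big).
\]
This estimate also keeps $|r|\le1$ on that interval.

Between $\tau_0-S$ and $\tau_0+S$, Eq.~\eqref{eq:track} shows that $r$ follows the flow $\mathcal F$ of Eq.~\eqref{eq:rate}.
The linearization of this flow at the origin is $g/2$ times the identity and has no resonant nonlinear terms.
The flow is therefore analytically linearizable there, and
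\[
\Xi(X)=\lim_{S\to\infty}\mathcal F_S\big(e^{-gS/2}X\big)
\]
exists locally uniformly and is a local diffeomorphism.
Letting $\eps\to0$, then $S\to\infty$, and then $C_2\to\infty$, we find that $r(\tau_0+s)$ converges in distribution to $\mathcal F_s(\Xi(X))$ on bounded intervals of $s$.
The point $\Xi(X)$ has a density.

This trajectory tends to zero as $s\to-\infty$.
As $s\to\infty$, the gradient flow tends to one of the finitely many critical points.
The stable manifolds of those that are not minima have measure zero, as do the zero sets of the $b_{jk}$.
So $\Xi(X)$ almost surely lies in the basin of a pattern, at a point covered by (a).
By Skorokhod's theorem we may assume that $r(\tau_0)\to\Xi(X)$ almost surely.
Part (a) allows converging amplitudes and arbitrary phases, so the Markov property and dominated convergence give the claim. $\square$

\subsection*{The dipolar ring}

The dipolar sums over nonzero even and over odd distances are $x/4$ and $7x/4$.
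The staggered eigenvalue of $U$ is thus $1-3x/2$, and the uniform state is unstable for $x>2/3$.
The crystal has $n^*=g/(1+x/4)$ and $f_e=n^*(3x/2-1)$.
The eigenvalues of $A$ are
\[
n^*\Big[1+\frac\eta4\sum_{l\ge1}\frac{\cos lk}{l^3}\Big],\qquad k\in\frac{4\pi}L\mathbb Z .
\]
The sum decreases on $[0,\pi]$, because its derivative is minus the Clausen function, which is positive inside that interval.
The minimum at $k=\pi$ is $n^*(1-3x/16)$, which is Eq.~\eqref{eq:ring}.
The condition $0<\lambda<f_e$ is $32/27<x<16/3$.
The lowest eigenvector alternates in sign, so every link has $(\nu,p)=(\lambda,0)$.
Theorem~1(i), applied to each droplet in turn, makes the limiting phases independent and uniform.

A critical point with occupied set $D$ is nondegenerate if $\det U_{DD}\ne0$ and $U_{eD}U_{DD}^{-1}\mathbf 1\ne1$ for all $e\notin D$.
These are finitely many polynomial conditions on $\eta$ that hold at $\eta=0$, so they fail for only finitely many $\eta$.
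A seed $X$ that is positive and constant on even cells and zero on odd cells flows to the crystal.
So do all nearby seeds, and these have positive probability.

\subsection*{Proof of Theorem 3}

We use Eq.~\eqref{eq:lang} with $H=H^*$, $A=\lambda\openone$, $r_j^*=r$ and link strength $J$.
An isolated link has the squared plasma frequency $\omega^2=2\lambda J$.
The idea is to compare with a reference state through relative entropy~\cite{Yau}.
For $H=0$ the phases stay uniform and independent of $z$, and the $z_j$ stay independent centered Gaussians with the nonincreasing variance
\[
v(s)=\frac\vartheta{4\lambda}+\Big(v(0)-\frac\vartheta{4\lambda}\Big)e^{-2\lambda s}.
\]
A relative phase velocity then has variance $8\lambda^2v/r^2$.
The right side of Eq.~\eqref{eq:entropy} is $\omega^2$ divided by this variance, namely $\chi=Jr^2/(4\lambda v)$, and $\dot\chi\ge0$.

Let $R(s)$ be the entropy of the true distribution relative to this reference, so that $R(0)=0$.
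Approximate the dynamics by alternating a force-free step of length $\Delta$ with the kick $z\to z+H\Delta$.
The force-free step acts in the same way on both distributions and cannot increase $R$.
The kick preserves volume, so it changes $R$ by
\[
\frac{\langle|z+H\Delta|^2-|z|^2\rangle}{2v}=\frac{\langle H\cdot z\rangle}v\Delta+O(\Delta^2).
\]
The scheme converges in mean square, and relative entropy is lower semicontinuous.
Since $\dot V=-4\lambda H\cdot z$ and $\langle V\rangle=-(M-1)Jr^2\mathcal C$, we obtain
\[
R(s)\le\int_0^s\frac{\langle H\cdot z\rangle}v\,\dd s'=(M-1)\int_0^s\chi\,\dot{\mathcal C}\,\dd s'.
\]

In the reference state the $M-1$ link phases are independent and uniform.
Thus $R$ is at least the sum of their individual relative entropies.
By the Gibbs variational principle and $\ln I_0(k)\le k^2/4$, a link with mean cosine $\mathcal C_j$ contributes at least $\sup_k(k\mathcal C_j-k^2/4)=\mathcal C_j^2$.
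Hence $R\ge(M-1)\mathcal C^2$.
Using $\mathcal C(0)=0$ and integrating by parts,
\[
\mathcal C^2\le\chi\mathcal C-\mathcal G,\qquad\mathcal G=\int_0^s\dot\chi\,\mathcal C\,\dd s'.
\]
In particular $\chi\mathcal C\ge\mathcal G$, so $\dot{\mathcal G}\ge(\dot\chi/\chi)\mathcal G$.
As $\mathcal G(0)=0$, it follows that $\mathcal G\ge0$.
Therefore $\mathcal C^2\le\chi\mathcal C$, which is Eq.~\eqref{eq:entropy}.

For the second bound, drive the true and the force-free system with the same noise.
Since $|H_j|\le Jr$, their $z_j$ differ by at most $Jr/\lambda$.
Their link phases then differ by at most $4Js=2\omega^2s/\lambda$, and the force-free coherence is zero. $\square$

\subsection*{Slow ramps and the continuum}

In a ramp, $d=\bar r-r^*(\kappa\tau)$ vanishes on empty cells.
On the droplets it obeys $\dot d=-Ad-\kappa r^{*\prime}+O(|d|^2)$ with $d(0)=0$, where the prime denotes $\dd/\dd(\kappa\tau)$.
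Since $A$ is uniformly positive and varies slowly, $d=O(\kappa)$, and $d=-\kappa A^{-1}r^{*\prime}+o(\kappa)$ once $\tau\to\infty$.
Then
\[
f_j=\frac2{r_j^*}(Ad)_j+O(\kappa^2)=-\kappa(\ln n_j^*)'+o(\kappa),
\]
which gives Eq.~\eqref{eq:ramp}.
At fixed $\kappa\tau_\eps>0$ the gas has settled, and Theorem~1 applies with $\nu=0$.

In the continuum, let $\hbar\partial_t\psi=-(\ii+\gamma)(-\hbar^2\nabla^2/2m+\mathcal U)\psi$.
The real potential $\mathcal U$ contains the trap, the chemical potential and all interactions.
Multiplying by $\psi^*/(\ii+\gamma)$ and taking the imaginary part removes $\mathcal U$:
\[
\partial_tn-2\gamma n\,\partial_t\theta=-(1+\gamma^2)\nabla\cdot(n\mathbf v).
\]
Multiplication by $e^{-2\gamma\theta}$ gives Eq.~\eqref{eq:cont}.
(The combination $\theta-\ln n/2\gamma$ is the asymptotic phase of oscillator theory~\cite{Kuramoto}.)
For the integral $\mathcal Q_i$ of $\varrho$ over region $i$, it follows that
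\[
\Big|\frac{\dd\ln\mathcal Q_i}{\dd t}\Big|\le(1+\gamma^2)e^{2\gamma\Phi}\,\frac{\mathcal I_i+4\gamma E_i/\hbar}{N_i}.
\]
At each end of the time interval, $\ln(\mathcal Q_2/\mathcal Q_1)$ differs from $\ln(N_2/N_1)$ by at most $2\gamma\Phi$.
This proves Eq.~\eqref{eq:contbound}.

\end{document}
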